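\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\ch}{\operatorname{ch}}

\title[Homotopy nilpotency in quasitoric manifolds]{Homotopy nilpotency and higher homotopy commutativity in quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We determine the homotopy nilpotency class of the loop space of every quasitoric manifold. It is finite exactly when the underlying polytope is a product of simplices, and then it is $1$, $2$, $4$ or $5$, according to the dimensions of the simplices and the characteristic matrix modulo $2$. We solve the same problem for all torus manifolds and all complete toric varieties, with no assumption on fundamental groups, cohomology or singularities. We also determine, for every prime $p$ and every $k$, when the $p$-localized loop space of a quasitoric manifold is a $C_k$-space in the sense of Williams or of Sugawara.
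\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

A quasitoric manifold, in the sense of Davis and Januszkiewicz \cite{DJ}, is built from a simple polytope and a characteristic matrix, and one would like to read its homotopy invariants off these data. Hasui, Kishimoto, Tong and Tsutaya \cite[Theorem 1.1]{HKTT} did so for the homotopy commutativity of the loop space. Extending a theorem of Ganea \cite{G} on $\C P^n$, they showed that it holds exactly when the polytope is a power of the simplex $\Delta^3$ and the matrix satisfies a parity condition.

Homotopy commutativity is one point on a scale. In one direction, the failure of commutativity of an H-group $G$ is measured by the homotopy nilpotency class $\nil G$ of Berstein and Ganea \cite{BG}. This is the least $c$ such that the iterated commutator $G^{c+1}\to G$ is null-homotopic, and $G$ is called homotopy nilpotent if there is such a $c$. In the other direction, there are the higher homotopy commutativities of Williams \cite{W} and of Sugawara (see \cite{Mc}). In this paper, we locate every quasitoric manifold on this scale, integrally and at each prime.

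Let $M$ be a quasitoric manifold over $\Delta^{n_1}\times\cdots\times\Delta^{n_r}$, where $n_i\ge 1$. The $i$-th factor contributes $n_i+1$ facets, and their preimages in $M$ are dual to classes $t_{i0},\ldots,t_{in_i}\in H^2(M)$, defined up to sign. We put
\[
  c_i=t_{i0}+\cdots+t_{in_i}\in H^2(M;\Z/2).
\]
By \cite[Theorem 4.14]{DJ}, $c_i=0$ if and only if the vector with entries $1$ at these $n_i+1$ facets and $0$ elsewhere lies in the mod $2$ row space of the characteristic matrix. Our first result is the following.

\begin{theorem}
  \label{main}
  Let $M$ be a quasitoric manifold over a simple polytope $P$. If $P$ is not a product of simplices, then neither $\Omega M$ nor any of its localizations $\Omega M_{(p)}$ is homotopy nilpotent. If $P=\Delta^{n_1}\times\cdots\times\Delta^{n_r}$, then
  \[
    \nil\Omega M=\nil\Omega M_{(2)}=\max_{1\le i\le r}d_i,\qquad
    d_i=
    \begin{cases}
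      1&c_i=0,\;n_i=3\\
      2&c_i=0,\;n_i\ne 3\\
      4&c_i\ne 0,\;n_i\ge 2\\
      5&c_i\ne 0,\;n_i=1,
    \end{cases}
  \]
  and for an odd prime $p$, $\nil\Omega M_{(p)}$ is $2$ if some $n_i=1$, and is $1$ otherwise.
\end{theorem}

We make three comments on this theorem. First, the case $\nil\Omega M=1$ is the theorem of \cite{HKTT}, which our proof does not use. Over $(\Delta^3)^r$, the class jumps from $1$ to $4$ as soon as the parity condition fails. Second, the class is never $3$, while $\C P^3$, $\C P^1$, $\C P^2$ and $\C P^2\#\overline{\C P^2}$ realize $1$, $2$, $4$ and $5$. Third, the case of $\C P^n$ was studied by Ganea \cite{G}, Snaith \cite{Sn} and Meier \cite{Me}, and we claim no novelty for it. The restriction on $P$ comes from the classification of rationally elliptic quasitoric manifolds \cite{BBCG,Gu}.

Next, we remove the assumption that $M$ is quasitoric. A torus manifold is a closed connected orientable smooth manifold of dimension $2n>0$ with an effective smooth $T^n$-action having a fixed point. The action need not be locally standard, and the orbit space need not resemble a polytope.

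\begin{theorem}
  \label{torus}
  \begin{enumerate}
    \item The loop space of a torus manifold $M$ is homotopy nilpotent if and only if $M$ is homeomorphic to the quotient of a product of spheres of dimension $\ge 3$ by a free linear torus action. In this case $\nil\Omega M\le 5$, and the exact value is given by Propositions \ref{decomposition} and \ref{class}. Moreover, $\Omega M$ is homotopy commutative if and only if $M$ is homeomorphic to a quasitoric manifold over $(\Delta^3)^r$ with $c_1=\cdots=c_r=0$.
    \item The loop space of a complete normal complex toric variety, possibly singular, is homotopy nilpotent if and only if the variety is a generalized Bott manifold. Its class is then given by Theorem \ref{main}.
  \end{enumerate}
\end{theorem}

All of $1,\ldots,5$ occur in (1), since $S^4$ realizes $3$. The closest earlier results are due to Wiemeler \cite{Wi1,Wi2}, who classified simply-connected rationally elliptic torus manifolds under the assumption $H^{\mathrm{odd}}(M;\Z)=0$, and rationally elliptic toric orbifolds. We use his results. What we add is that homotopy nilpotency forces this assumption in (1), and smoothness in (2).

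The last result concerns $C_k$-spaces, whose definitions are recalled in Section \ref{Higher}. For $k=2$, both notions mean homotopy commutativity. Let $v_p$ denote the $p$-adic valuation. The classes $t_i=t_{i0}$ form a basis of $H^2(M)$, so we may regard each $t_{ij}$ as a linear form in variables $t_1,\ldots,t_r$.

\begin{theorem}
  \label{higher}
  Let $M$ be a quasitoric manifold over $P$. Then $\Omega M$ and $\Omega M_{(2)}$ are not $C_3$-spaces in either sense. Let $p$ be an odd prime and $k\ge 2$. If $\Omega M_{(p)}$ is a $C_k$-space in either sense, then $P=\Delta^{n_1}\times\cdots\times\Delta^{n_r}$ with $n_i\ge k$ for all $i$. For such $P$, the following hold.
  \begin{enumerate}
    \item $\Omega M_{(p)}$ is a Williams $C_k$-space if and only if
    \[
      t_{i0}^{\otimes l}+\cdots+t_{in_i}^{\otimes l}\equiv 0\mod p^{1+v_p(l)}
    \]
    in $H^2(M)^{\otimes l}$ for all $i$ and all multiples $l$ of $p-1$ with $0<l<k$.
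    \item $\Omega M_{(p)}$ is a Sugawara $C_k$-space if and only if for all $i$, the expansion of
    \[
      \prod_{j=0}^{n_i}\frac{e^{t_{ij}}-1}{t_{ij}}
    \]
    in the variables $x_a=e^{t_a}-1$ has coefficients in $\Z_{(p)}$ in total degrees $<k$.
  \end{enumerate}
\end{theorem}

It is remarked in \cite{HKTT} that $\Omega M$ is never a Williams $C_4$-space, and the first assertion is the sharp form of this. For $M=\C P^n$, (1) shows that $\Omega\C P^n_{(p)}$ is a Williams $C_k$-space exactly for
\[
  k\le\min\{n,(p-1)p^{v_p(n+1)}\}.
\]
In particular, $\Omega\C P^5_{(3)}$ is a Williams $C_5$-space. It is not a Sugawara $C_5$-space, because the coefficient of $x^4$ in $(\log(1+x)/x)^6$ is $3013/240$. So the two notions differ for a finite $k$, whereas the only example of this kind recorded in \cite[Section 1]{HKT} has $k=\infty$.

Section \ref{Decomposition} reduces the homotopy nilpotency class to Whitehead products in a sphere bundle over the classifying space of a torus. Section \ref{Whitehead} computes these products and proves Theorem \ref{main}. Sections \ref{Torus} and \ref{Higher} prove Theorems \ref{torus} and \ref{higher}. Coefficients are integral unless otherwise indicated.

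%%%%% Section 2 %%%%%

\section{Loop space decomposition}\label{Decomposition}

In this section, we express the homotopy nilpotency class through Whitehead products, and recall the restrictions that homotopy nilpotency places on a finite complex.

By a product of length $c$ in homotopy classes $f_1,\ldots,f_l$, we mean an iterated Whitehead product $[f_{i_1},[f_{i_2},\ldots,[f_{i_{c-1}},f_{i_c}]\ldots]]$. The following lemma combines ideas of Ganea \cite{G} and of Kaji and Kishimoto \cite{KK}.

\begin{lemma}
  \label{length}
  Let $A$ be a wedge of $l$ spheres of positive dimensions, and let $f=f_1\vee\cdots\vee f_l\colon\Sigma A\to X$ be a map to a simply-connected space such that $\Omega f$ has a right homotopy inverse. Then $\nil\Omega X\le c$ if and only if all products of length $c+1$ in $f_1,\ldots,f_l$ vanish. Likewise, $\nil\Omega X_{(p)}\le c$ if and only if they vanish at $p$.
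\end{lemma}

\begin{proof}
  Whitehead products are adjoint to Samelson products up to sign, so the condition is necessary. Suppose that it holds. It suffices to show that the commutator is null-homotopic after composition with $(\Omega f)^{c+1}$.

  The product maps $A^N\to\Omega\Sigma A$ give a map
  \[
    \bigvee_{N\ge 1}\Sigma(A^N)^{c+1}\to\Sigma(\Omega\Sigma A)^{c+1}.
  \]
  It is a map between simply-connected wedges of spheres which is surjective in homology, so it has a right homotopy inverse. Hence it is enough to show that the commutator vanishes in the group $[(A^N)^{c+1},\Omega X]$ for each $N$. Its entries belong to the subgroup generated by the maps which project to a copy of $A$, pinch onto the $i$-th sphere, and apply the adjoint of $f_i$. Any commutator $[g_1,[g_2,\ldots,g_{c+1}]\ldots]$ of these generators factors through a Samelson product of length $c+1$, so it is trivial. Thus the subgroup is nilpotent of class $\le c$, as required. The same argument applies with target $\Omega X_{(p)}$, since a map from $(\Omega X_{(p)})^{c+1}$ to $\Omega X_{(p)}$ is determined by its restriction to $(\Omega X)^{c+1}$.
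\end{proof}

Let $T$ be a torus of rank $r$, and let $W_1,\ldots,W_s$ be real representations of $T$ of dimension $\ge 4$, with unit spheres $S(W_i)$. We consider the Borel constructions
\[
  X=(S(W_1)\times\cdots\times S(W_s))_{hT}\quad\text{and}\quad X_i=S(W_i)_{hT}.
\]
The space $X$ is simply-connected, and
\begin{equation}
  \label{homotopy groups}
  \pi_2(X)\cong\pi_2(BT),\qquad\pi_q(X)\cong\bigoplus_{i=1}^s\pi_q(S(W_i))\quad(q\ge 3).
\end{equation}
Let $\alpha_1,\ldots,\alpha_r$ be a basis of $\pi_2(X)$, and let $\beta_i\colon S(W_i)\to X$ be the inclusion.

\begin{proposition}
  \label{decomposition}
  The class $\nil\Omega X$ is the greatest length of a nonzero product in the $\alpha_a$ and the $\beta_i$, and $\nil\Omega X=\max_i\nil\Omega X_i$. The same holds after localization at a prime.
\end{proposition}

\begin{proof}
  By \eqref{homotopy groups}, the product of the adjoints of the $\alpha_a$ and the maps $\Omega\beta_i$ is a homotopy equivalence
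  \[
    (S^1)^r\times\Omega S(W_1)\times\cdots\times\Omega S(W_s)\to\Omega X.
  \]
  It factors through $\Omega f$, where $f$ is the wedge sum of the $\alpha_a$ and the $\beta_i$. So Lemma \ref{length} gives the first statement. The projection $X\to X_i$ preserves $\alpha_a$ and $\beta_i$, and kills $\beta_j$ for $j\ne i$. These projections are jointly injective on homotopy groups, which gives the second statement.
\end{proof}

We will use the following form of the theory of elliptic spaces.

\begin{theorem}[F\'elix, Halperin, Lemaire and Thomas]
  \label{elliptic}
  Let $X$ be a simply-connected finite complex, and let $\F$ be a prime field. If the Hopf algebra $H_*(\Omega X;\F)$ is nilpotent, then $H^*(X;\F)$ is a Poincar\'e duality algebra. If moreover $\F=\Q$, then $X$ is rationally elliptic.
\end{theorem}

Indeed, $H_*(\Omega X;\F)$ has finite depth by \cite{FHLT}, a nilpotent Hopf algebra of finite depth is elliptic by \cite{FHT1}, and elliptic spaces satisfy Poincar\'e duality by \cite{FHT1,FHT2}. The commutator of $\Omega X$ induces the commutator of the cocommutative Hopf algebra $H_*(\Omega X;\F)$. So the hypothesis holds for all $\F$ if $\Omega X$ is homotopy nilpotent, and for $\F=\Q$ if some $\Omega X_{(p)}$ is.

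\begin{lemma}
  \label{polytope}
  Let $M$ be a quasitoric manifold over $P$. If $\Omega M$ or some $\Omega M_{(p)}$ is homotopy nilpotent, then $P$ is a product of simplices.
\end{lemma}

\begin{proof}
  By \cite{DJ}, $M$ is the quotient of the moment-angle complex $Z_K$ by a free torus action, where $K$ is the simplicial sphere dual to $P$. By Theorem \ref{elliptic}, $M$ is rationally elliptic, and hence so is $Z_K$. By \cite{BBCG}, this means that the minimal nonfaces of $K$ are pairwise disjoint. A sphere with this property is a join of boundaries of simplices.
\end{proof}

Let $M$ be a quasitoric manifold over $\Delta^{n_1}\times\cdots\times\Delta^{n_r}$. Then $Z_K$ is a product of odd spheres, so
\begin{equation}
  \label{Borel}
  M\simeq(S(V_1)\times\cdots\times S(V_r))_{hT},
\end{equation}
where $T$ has rank $r$ and $V_i$ is the complex representation with weights $t_{i0},\ldots,t_{in_i}\in H^2(BT)=H^2(M)$. Since $T$ acts freely, $t_{1j_1},\ldots,t_{rj_r}$ is a basis for every choice of $j_1,\ldots,j_r$. Taking $\alpha_1,\ldots,\alpha_r$ dual to $t_1,\ldots,t_r$, we get
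\begin{equation}
  \label{unit}
  t_{ij}(\alpha_i)=\pm 1\quad(j=0,\ldots,n_i).
\end{equation}

%%%%% Section 3 %%%%%

\section{Computation of Whitehead products}\label{Whitehead}

In this section, we compute $\nil\Omega X$ for $X=S(W)_{hT}$, where $S(W)=S^m$ and $m\ge 3$, and deduce Theorem \ref{main}. Let $\beta\colon S^m\to X$ be the fiber inclusion. We write $w_i(W)$ and $e(W)$ for the Stiefel--Whitney and Euler classes of the vector bundle over $BT$ associated to $W$. If $m=3$, then $W$ is the sum of two complex lines with weights $u,v\in H^2(BT)$, so $e(W)=uv$, and $w_2(W),w_4(W)$ are the reductions of $u+v,uv$.

Part (1) below goes back to \cite{JW}, and to \cite{BJS} for $\C P^n$. Let $\eta$ and $\nu$ denote the suspended Hopf maps.

\begin{lemma}
  \label{basic}
  Let $\alpha,\alpha'\in\pi_2(X)=\pi_2(BT)$.
  \begin{enumerate}
    \item $[\alpha,\beta]=\epsilon(\alpha)\,\beta\circ\eta$, where $\epsilon(\alpha)=\langle w_2(W),\alpha\rangle\in\Z/2$.
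    \item $[\alpha,\alpha']=0$ for $m>3$, and $[\alpha,\alpha']=\pm(u(\alpha)v(\alpha')+u(\alpha')v(\alpha))\beta$ for $m=3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The group $\pi_{m+1}(X)\cong\Z/2$ is generated by $\beta\circ\eta$. If $\epsilon(\alpha)=0$, then the bundle $\alpha^*W$ over $S^2$ is trivial. A trivialization gives a map $S^2\times S^m\to X$ extending $\alpha\vee\beta$, so $[\alpha,\beta]=0$. Conversely, such an extension covers $S^2\times S^m\to S^2\xrightarrow{\alpha}BT$ up to homotopy, as maps to $BT$ are determined by $H^2$. It therefore gives a fiber homotopy trivialization of $S(\alpha^*W)$, and so $\epsilon(\alpha)=0$.

  (2) For $m>3$, we have $\pi_3(X)=0$. For $m=3$, pull back the sphere bundle along $\alpha+\alpha'\colon S^2\times S^2\to BT$. Then $\alpha\vee\alpha'$ is a section over $S^2\vee S^2$, and $[\alpha,\alpha']\in\pi_3(X)=\pi_3(S^3)$ is the obstruction to extending it. Up to sign, this is the Euler number, which is as stated.
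\end{proof}

Put $\omega=[\beta,\beta]$ and $\theta=[\beta,\omega]$. By \eqref{homotopy groups}, we may compute with these in $\pi_*(S^m)$, where the following facts are known.
\begin{enumerate}
  \item[(a)] $\eta^3\ne 0$ and $\eta^4=0$ on $S^m$ for $m\ge 3$, and $\eta^3=12\nu$ for $m\ge 5$ \cite{T}.
  \item[(b)] $\omega=0$ if and only if $m=3,7$ \cite{Ad}. For $m$ odd, $2\omega=0$ and $\theta=0$. For $m$ even, $\theta$ has order $3$ and $[\beta,\theta]=0$ \cite{GM,Hi}.
  \item[(c)] For even $m\ge 6$, the order of $[1_{S^m},\nu]$ is $24$ if $m\equiv 0\bmod 4$ and $m\ne 12$, and is $12$ otherwise \cite{GM}.
\end{enumerate}
Since $\eta$ is a suspension on spheres of dimension $\ge 3$, we also have
\begin{equation}
  \label{eta}
  [x,y\circ\eta]=[x,y]\circ\eta\quad\text{for }y\in\pi_q(X),\;q\ge 3.
\end{equation}

\begin{lemma}
  \label{omega}
  We have $[\alpha,\omega]=0$ and $[\alpha,\theta]=0$ for $\alpha\in\pi_2(X)$. Moreover, $\omega\circ\eta^3\ne 0$ if and only if $m\equiv 0\bmod 4$ and $m\ne 4,12$.
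\end{lemma}

\begin{proof}
  By the Jacobi identity, $[\alpha,\omega]$ is an even multiple of $[\beta,[\alpha,\beta]]=\epsilon(\alpha)\,\omega\circ\eta$, so it vanishes. Then the Jacobi identity gives $[\alpha,\theta]=\pm[\omega,[\alpha,\beta]]=\epsilon(\alpha)\,\theta\circ\eta$, and $\theta\circ\eta=0$ since $3\theta=0$.

  By (a), $\omega\circ\eta^3=12(\omega\circ\nu)$. This vanishes for odd $m$ by (b), and is given by (c) for even $m\ge 6$. For $m=4$, the element $\omega\circ\eta^3$ has order at most $2$ and Hopf invariant $2\eta^3=0$. So it comes from the $2$-primary part of $\pi_9(S^3)\cong\Z/3$, and vanishes.
\end{proof}

\begin{proposition}
  \label{class}
  Let $X=S(W)_{hT}$, where $S(W)=S^m$ and $m\ge 3$. If $w_2(W)=0$, then
  \[
    \nil\Omega X=
    \begin{cases}
      1&m=7,\text{ or }m=3\text{ and }e(W)=0\\
      3&m\text{ is even}\\
      2&\text{otherwise.}
    \end{cases}
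  \]
  If $w_2(W)\ne 0$, then
  \[
    \nil\Omega X=
    \begin{cases}
      5&m=3\text{ and }w_4(W)\ne 0,\text{ or }m\equiv 0\bmod 4\text{ and }m\ne 4,12\\
      4&\text{otherwise.}
    \end{cases}
  \]
  Suppose that $m$ is odd. Then $\nil\Omega X_{(2)}=\nil\Omega X$, and for an odd prime $p$, $\nil\Omega X_{(p)}$ is $2$ if $m=3$ and $e(W)\ne 0$, and is $1$ otherwise.
\end{proposition}

\begin{proof}
  We apply Proposition \ref{decomposition}. By Lemmas \ref{basic} and \ref{omega} and \eqref{eta}, for $j\ge 0$ we have
  \begin{align*}
    [\alpha,\beta\circ\eta^j]&=\epsilon(\alpha)\,\beta\circ\eta^{j+1},&[\alpha,\omega\circ\eta^j]&=0,&[\alpha,\theta]&=0,\\
    [\beta,\beta\circ\eta^j]&=\omega\circ\eta^j,&[\beta,\omega\circ\eta^j]&=\theta\circ\eta^j,&[\beta,\theta]&=0,
  \end{align*}
  and $\theta\circ\eta=0$. So, apart from zero, the products whose last entry is $\beta$ are
  \[
    \beta\circ\eta^j\text{ of length }j+1,\qquad\omega\circ\eta^j\text{ of length }j+2,\qquad\theta\text{ of length }3,
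  \]
  where $j=0$ if $w_2(W)=0$, and $j=0,1,2,3$ otherwise. Products ending in $[\beta,\alpha]$ agree with these up to sign. For $m>3$, there are no other nonzero products of length $\ge 2$, and the result follows from (a), (b) and Lemma \ref{omega}.

  For $m=3$, we have $\omega=\theta=0$, and there are also the products $[\alpha,\alpha']\circ\eta^j$ of length $j+2$, for the same range of $j$. The bilinear form $u\otimes v+v\otimes u$ is nonzero if and only if $uv\ne 0$, which settles the case $w_2(W)=0$. It is nonzero mod $2$ if and only if $u,v$ are linearly independent mod $2$. When $w_2(W)\ne 0$, this is equivalent to $w_4(W)\ne 0$, and it is the condition for some $[\alpha,\alpha']\circ\eta^3$ to be nonzero.

  Finally, for $m$ odd, the nonzero products $[\alpha,\alpha']$ have infinite order, and all other nonzero products of length $\ge 2$ have order $2$. This gives the local statements.
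\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  The first assertion is Lemma \ref{polytope}. For a product of simplices, we use \eqref{Borel}. Here $S(V_i)=S^{2n_i+1}$ and $w_2(V_i)=c_i$. If $n_i=1$, then $e(V_i)=t_{i0}t_{i1}\in H^4(BT)$ is nonzero mod $2$ by \eqref{unit}. So the formulas follow from Propositions \ref{decomposition} and \ref{class}.
\end{proof}

%%%%% Section 4 %%%%%

\section{Torus manifolds and toric varieties}\label{Torus}

In this section, we prove Theorem \ref{torus}. Until the final proof, $M$ is a torus manifold of dimension $2n$ whose loop space is homotopy nilpotent, and $T$ denotes the $n$-torus acting on it. We aim to show $H^{\mathrm{odd}}(M)=0$. The idea is to apply Theorem \ref{elliptic} to a family of retracts of a torus bundle over $M$.

\begin{lemma}
  \label{simply-connected}
  The manifold $M$ is simply-connected and rationally elliptic. If $N$ is a component of the fixed set of a subtorus, possibly trivial, then $N^T\ne\emptyset$ and the restriction $H_T^*(N;\Q)\to H_T^*(N^T;\Q)$ is injective.
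\end{lemma}

\begin{proof}
  Fixed points are isolated, so $\chi(M)>0$. The groups $[S^q_+,\Omega M]=\pi_{q+1}(M)\rtimes\pi_1(M)$ are nilpotent for $q\ge 1$, so $M$ is a nilpotent space. If $\pi_1(M)\ne 1$, then there is a connected regular covering $M'\to M$ with group $\Z/p$ for some prime $p$. This group acts nilpotently, hence trivially, on $H_*(M';\Q)$. Then $\chi(M)=\chi(M')=p\chi(M)$, which is impossible.

  Now $M$ is rationally elliptic by Theorem \ref{elliptic}. Since $\chi(M)>0$, we get $H^{\mathrm{odd}}(M;\Q)=0$ by \cite{Ha}. The localization theorem \cite{AP} gives $H^{\mathrm{odd}}(N;\Q)=0$, and then the assertions on $N$.
\end{proof}

Let $M_1,\ldots,M_m$ be the codimension two components of fixed sets of circle subgroups, and let $\lambda_i\colon S^1\to T$ parametrize the circle fixing $M_i$. The normal bundle of $M_i$ is a complex line bundle on which $\lambda_i$ acts with weight one. It extends to an equivariant line bundle $L_i$ over $M$ with an invariant section $s_i$ whose zero set is $M_i$. Let $y_i\in H^2_T(M)$ be the equivariant Chern class of $L_i$. For $I\subset[m]=\{1,\ldots,m\}$, let $T_I$ be the subtorus generated by the $\lambda_i$ with $i\in I$.

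\begin{lemma}
  \label{locally standard}
  The classes $y_1,\ldots,y_m$ form a basis of $H^2_T(M)$. The action is locally standard, and the isotropy group of $x\in M$ is $T_I$ for $I=\{i\mid x\in M_i\}$.
\end{lemma}

\begin{proof}
  For $u\in H^2_T(M)$, let $u(\lambda_i)\in H^2(BS^1)=\Z$ be its restriction along $\lambda_i$ at a point of $M_i$. This does not depend on the point, and $y_j(\lambda_i)=\delta_{ij}$. The tangent representation at a fixed point is faithful, so its weights form a basis of $H^2(BT)$. Hence exactly $n$ of the $M_i$ pass through this point, their classes $y_i$ restrict to the weights, and their $\lambda_i$ form the dual basis. It follows that the two sides of
  \begin{equation}
    \label{expansion}
    u=\sum_{i=1}^mu(\lambda_i)y_i
  \end{equation}
  agree on $M^T$. By Lemma \ref{simply-connected}, their difference is torsion. As $M_{hT}$ is simply-connected, $H^2_T(M)$ is torsion-free. So \eqref{expansion} holds, and the $y_i$ form a basis.

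  Let $x$ and $I$ be as in the statement. Clearly $T_I\subset T_x$. For $i\not\in I$, the section $s_i$ trivializes $L_i$ on the orbit $Tx$. So by \eqref{expansion}, every character of $T$ which is trivial on $T_I$ vanishes in $H^2_T(Tx)=\operatorname{Hom}(T_x,S^1)$. Thus $T_x=T_I$. The component of $M^{T_I}$ through $x$ lies in $M_i$ for $i\in I$, and contains a fixed point. Hence the $\lambda_i$ with $i\in I$ are part of a basis, and the normal representation of $T_I$ along this component is the standard one on $\C^I$. By the slice theorem, the action is locally standard.
\end{proof}

Thus $Q=M/T$ is a manifold with corners with facets $F_i=M_i/T$. For $J\subset[m]$, we put
\[
  F_J=\bigcap_{j\in J}F_j,\qquad\partial_JQ=\bigcup_{j\in J}F_j,\qquad Z_J=(Q\times(S^1)^J)/\sim,
\]
where $F_\emptyset=Q$ and the relation collapses the $j$-th circle over $F_j$. The faces of $Q$ are the components of the $F_J$.

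\begin{lemma}
  \label{duality}
  Every face of $Q$ is rationally acyclic. For every $J\subset[m]$ and every prime $p$, the space $Z_J$ is simply-connected and $H^*(Z_J;\F_p)$ is a Poincar\'e duality algebra.
\end{lemma}

\begin{proof}
  By Lemma \ref{locally standard}, $T$ acts freely on the fiber product of the circle bundles of $L_1,\ldots,L_m$. Let $Z$ be the quotient. It is a $T^m$-manifold with orbit space $Q$, and $Z_{hT^m}\simeq M_{hT}$ over $Q$. The isotropy group over $q\in Q$ is the coordinate subtorus indexed by $\{i\mid q\in F_i\}$. The points $(x;z_1,\ldots,z_m)$ with $s_i(x)\in\R_{\ge 0}z_i$ for all $i$ give a closed subset of $Z$ which maps bijectively to $Q$. So $Z\to Q$ has a section, and $Z\cong Z_{[m]}$.

  Let $F$ be a face, and let $N\subset M$ be its preimage, which is a component of some $M^{T_J}$. By the section just constructed, $H^*(F;\Q)\to H^*_T(N;\Q)$ is injective. In positive degrees its image vanishes on the finite set $N^T$. Hence $F$ is rationally acyclic by Lemma \ref{simply-connected}.

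  The space $Z$ is the homotopy fiber of $(y_1,\ldots,y_m)\colon M_{hT}\to BT^m$. This map is surjective on $\pi_2$ by Lemma \ref{locally standard}, so $Z$ is simply-connected. By \eqref{expansion}, its composite with the map $BT^m\to BT$ induced by the split surjection $(\lambda_1,\ldots,\lambda_m)$ is the projection $M_{hT}\to BT$. So there is a homotopy fibration $Z\to M\to BT^{m-n}$. Then $\Omega Z\to\Omega M$ has discrete homotopy fiber, so a pointed map from a connected complex to $\Omega Z$ is null-homotopic whenever it is so in $\Omega M$. In particular, $\Omega Z$ is homotopy nilpotent. The finite complex $Z_J$ is a retract of $Z$, by setting the coordinates outside $J$ equal to $1$. Hence Theorem \ref{elliptic} applies to it.
\end{proof}

The splitting of chain complexes in the next proof is the version of Hochster's formula for manifolds with corners (cf.\ \cite{Y}).

\begin{proposition}
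  \label{acyclic}
  Every face of $Q$ is acyclic over $\Z$.
\end{proposition}

\begin{proof}
  We begin with $Q=Z_\emptyset$. Suppose that the Poincar\'e duality algebra $H^*(Q;\F_p)$ has top degree $d>0$. Then it vanishes in degrees $d-1$ and $d+1$, because $Q$ is simply-connected. By the universal coefficient theorem, $H^d(Q;\Q)\ne 0$, contrary to Lemma \ref{duality}. So $Q$ is acyclic.

  Next, let $J\ne\emptyset$. For $j\in J$, let $\rho_j\colon Z_J\to Z_J$ set the $j$-th circle coordinate equal to $1$, and let $N_j$ be the kernel of $\rho_j^*$ on $H^*(Z_J;\F_p)$. Cutting the $j$-th circle into two arcs from $1$ to $-1$, we cover $Z_J$ by two subcomplexes which deformation retract onto the image of $\rho_j$. Elements of $N_j$ vanish on both, so $N_j\cdot N_j=0$. The $\rho_j$ are commuting idempotents whose composite factors through the acyclic space $Q$, so $\widetilde{H}^*(Z_J;\F_p)=\sum_{j\in J}N_j$. Therefore $\bigcap_{j\in J}N_j$ is annihilated by all classes of positive degree. By Poincar\'e duality, it has dimension at most one.

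  Triangulate $Q$ compatibly with its faces, and write $S^1=e^0\cup e^1$. Then the cellular chain complex of $Z_J$ is
  \[
    C_*(Z_J)=\bigoplus_{I\subset J}C_{*-|I|}(Q,\partial_IQ),
  \]
  and $\rho_j$ induces the projection killing the summands with $j\in I$. Hence $\bigcap_{j\in J}N_j\cong H^{*-|J|}(Q,\partial_JQ;\F_p)$. As this has dimension at most one for every $p$, the group $H_*(Q,\partial_JQ)$ is torsion-free.

  Finally, we show $H_q(F_J)=0$ for $q>0$ by induction on $|J|$. Consider the Mayer--Vietoris spectral sequence
  \[
    E^1_{a,q}=\bigoplus_{I\subset J,\,|I|=a}H_q(F_I)\Longrightarrow H_{a+q}(Q,\partial_JQ).
  \]
  By induction, the terms with $q>0$ are concentrated in the last column $a=|J|$. So $H_q(F_J)\cong H_{|J|+q}(Q,\partial_JQ)$ for $q>0$. This group is torsion-free, and is finite by Lemma \ref{duality}. Hence it is zero.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{torus}]
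  (1) Suppose that $\Omega M$ is homotopy nilpotent. A locally standard torus manifold whose orbit space has only acyclic faces has no odd degree integral cohomology \cite[Theorem 9.3]{MP}. So $H^{\mathrm{odd}}(M)=0$ by Lemma \ref{locally standard} and Proposition \ref{acyclic}. Moreover, $M$ is simply-connected and rationally elliptic. Wiemeler \cite[Theorem 4.1 and its proof]{Wi1} showed that such a torus manifold is homeomorphic to a quotient
  \[
    \Big(\prod_{i=1}^rS^{2a_i+1}\times\prod_{j=1}^sS^{2b_j}\Big)\Big/T^r\qquad(a_i\ge 1,\;b_j\ge 2)
  \]
  by a free linear action. Conversely, a free quotient is homotopy equivalent to the Borel construction, so Propositions \ref{decomposition} and \ref{class} give its class, which is at most $5$. If $s>0$, the class is at least $3$. If $s=0$, the quotient is a quasitoric manifold. So the last assertion follows from Theorem \ref{main}.

  (2) A generalized Bott manifold is a quasitoric manifold over a product of simplices, so one direction follows from Theorem \ref{main}. Let $X$ be a complete toric variety of complex dimension $n$ with $\Omega X$ homotopy nilpotent. It is a simply-connected finite complex of dimension $2n$, and its fundamental class is nonzero over every field. By Theorem \ref{elliptic}, the cap product with this class is an isomorphism over every prime field, hence over $\Z$. By \cite{BBFK}, the cap product $H^2(X)\to H_{2n-2}(X)$ is identified with the inclusion $\operatorname{Pic}(X)\to\operatorname{Cl}(X)$. So every Weil divisor on $X$ is Cartier, and $X$ is smooth by \cite[Proposition 4.2.6]{CLS}. Finally, $X$ is rationally elliptic, and a rationally elliptic smooth complete toric variety is a generalized Bott manifold \cite{Wi2}.
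\end{proof}

%%%%% Section 5 %%%%%

\section{Higher homotopy commutativity}\label{Higher}

In this section, we reduce higher homotopy commutativity to the fiber homotopy triviality of the sphere bundles $S(V_i)$, and prove Theorem \ref{higher}.

Let $X$ be a simply-connected space and $G=\Omega X$. For a space $A$ over $X$, let $\Phi(A)$ denote the homotopy fiber of $A\to X$. The projective spaces $B_jG\to X$ are given by $B_0G=*$ and $B_{j+1}G=B_jG\cup C\Phi(B_jG)$, so that $B_1G=\Sigma G$. Every map to $X$ from a complex of category $\le j$ lifts to $B_jG$. We use the following characterizations \cite{Sa}, \cite[Section 3]{HKT}.
\begin{enumerate}
  \item[(W)] $G$ is a Williams $C_k$-space if and only if the canonical map $(\Sigma G)^{\vee k}\to X$ extends over $(\Sigma G)^k$.
  \item[(S)] $G$ is a Sugawara $C_k$-space if and only if the canonical map $\Sigma G\vee\Sigma G\to X$ extends over $\bigcup_{a+b=k}B_aG\times B_bG$.
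\end{enumerate}
Condition (S) implies (W) by \cite[Proposition 6]{Mc}. Both conditions pass from $X$ to $X_{(p)}$, since $B_j\Omega X\to B_j\Omega X_{(p)}$ is a $p$-local homology equivalence.

Let $M$ be as in \eqref{Borel}, and let $R_j$ be the $2j$-skeleton of $BT=(\C P^\infty)^r$. We treat the two cases together by putting
\[
  \begin{array}{lll}
    Y=(R_1)^k,&D=(R_1)^{k-1}&\text{in case (W),}\\[2pt]
    Y=\bigcup_{a+b=k}R_a\times R_b,&D=R_{k-1}&\text{in case (S).}
  \end{array}
\]
These spaces map to $BT$ by its multiplication, and we regard $V_i$ as a vector bundle over them. For a finite complex $A$ and $x\in K(A)$, let $J_p(x)$ be the class of $x$ in the $p$-localized group of stable spherical fibrations over $A$. If the fiberwise $p$-localization of the sphere bundle of a vector bundle $V$ is fiber homotopy trivial, then $J_p(V)=0$. The converse holds in the stable range $\dim A\le 2\dim_\C V-4$ (see \cite{Su}).

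\begin{lemma}
  \label{necessary}
  Let $p$ be any prime. If $\Omega M_{(p)}$ satisfies \textup{(W)} or \textup{(S)}, then $n_i\ge k$ and $J_p(V_i|_D)=0$ for all $i$, for the corresponding space $D$.
\end{lemma}

\begin{proof}
  In both cases (W) holds, so any wedge sum of at most $k$ maps from suspensions to $M_{(p)}$ extends over the product. If $d=n_i+1\le k$, then $\alpha_i\vee\cdots\vee\alpha_i$ extends to $(S^2)^d\to M_{(p)}$. By \eqref{unit}, this map pulls $t_{i0}\cdots t_{in_i}$ back to $\pm d!$ times the top class. But this product is the Euler class of $V_i$, which vanishes on $M$. So $n_i\ge k$ for all $i$. In particular, the inclusion $R_{k-1}\to BT$ lifts to $M$.

  We construct a map $g\colon D\times S(V_i)\to M_{(p)}$. In case (W), we extend the wedge sum of $\beta_i$ and $k-1$ copies of $R_1\to M$. In case (S), put $G=\Omega M_{(p)}$. We lift $R_{k-1}\to M$ to $B_{k-1}G$ and $\beta_i$ to $\Sigma G$, and compose with the extension in (S). This extension agrees with the canonical map on $H_2(B_{k-1}G)=H_2(\Sigma G)$.

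  In both cases, $g$ restricts to $\beta_i$ on the sphere, and by its effect on $H_2$, it covers $D\to BT_{(p)}$ up to homotopy. After projecting to $(S(V_i)_{hT})_{(p)}$, it gives a fiberwise map from $D\times S(V_i)$ to the localized sphere bundle of $V_i|_D$ which is a localization on each fiber. So this fibration is fiber homotopy trivial.
\end{proof}

For the converse, we follow the strategy of \cite{HKT,Sa} of replacing projective spaces by smaller models. Let $X\to BT$ be a fibration with simply-connected fiber $S$, and put
\[
  A_0=*,\qquad A_j=(R_j\times*)\cup(R_{j-1}\times S)\subset BT\times S.
\]

\begin{lemma}
  \label{model}
  Let $\phi\colon A_l\to X$ be a map over $BT$ which is a homotopy equivalence on each fiber over $R_{l-1}$. Then there is a map $h\colon B_l\Omega X\to A_l$ such that $h(B_j\Omega X)\subset A_j$ for $j\le l$ and $\phi\circ h$ is homotopic to the canonical map.
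\end{lemma}

\begin{proof}
  The homotopy fiber of $R_j\to BT$ is
  \[
    E_j=\bigcup_{a_1+\cdots+a_r=j}S^{2a_1+1}\times\cdots\times S^{2a_r+1}\subset(S^\infty)^r.
  \]
  A cellular contraction of $S^\infty$ moves $S^{2a+1}$ within $S^{2a+3}$. Applying it to the coordinates one after another shows that $E_j\to E_{j+1}$ is null-homotopic.

  We claim that $\Phi(A_j)\to\Phi(A_{j+1})$ is null-homotopic for $j<l$. Since $A_j\subset R_j\times S\subset A_{j+1}$, it is enough to consider $\Phi(R_j\times S)\to\Phi(A_{j+1})$. By assumption, $R_j\times S$ is the homotopy pullback of $X$ to $R_j$, so the natural map $\Phi(R_j\times S)\to E_j$ is a homotopy equivalence. On the other hand, $\Phi(R_j\times*)$ is the homotopy pullback of
  \[
    E_j\to E_{j+1}\leftarrow\Phi(R_{j+1}\times*).
  \]
  So the null-homotopy above gives a right homotopy inverse $\sigma\colon E_j\to\Phi(R_j\times*)$ of the natural map, such that $\sigma$ is null-homotopic in $\Phi(R_{j+1}\times*)$. The composite of $\sigma$ with $\Phi(R_j\times*)\to\Phi(R_j\times S)$ is then a homotopy equivalence, and it is null-homotopic in $\Phi(A_{j+1})$ because $R_{j+1}\times*\subset A_{j+1}$. This proves the claim.

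  Now replace the maps $A_j\to X$ by their mapping path fibrations. Given a lift $B_j\Omega X\to A_j$, the obstruction to extending it over the cone $C\Phi(B_j\Omega X)$ as a lift to $A_{j+1}$ is the composite $\Phi(B_j\Omega X)\to\Phi(A_j)\to\Phi(A_{j+1})$. It vanishes by the claim, so $h$ is obtained by induction.
\end{proof}

\begin{proposition}
  \label{criterion}
  Let $p$ be an odd prime. Then $\Omega M_{(p)}$ satisfies \textup{(W)} or \textup{(S)} if and only if $n_i\ge k$ and $J_p(V_i|_D)=0$ for all $i$, for the corresponding space $D$.
\end{proposition}

\begin{proof}
  By Lemma \ref{necessary}, only sufficiency remains. Let $X\to BT$ be the fiberwise $p$-localization of $M\to BT$. Since $X_{(p)}\simeq M_{(p)}$, it suffices to treat $\Omega X$. The fiber $S=\prod_iS^{2n_i+1}_{(p)}$ is an H-space as $p$ is odd. We take the multiplications of $S$ and $BT$ to have strict units.

  Let $Y'$ be the $(2k-2)$-skeleton of $Y$. We first show $J_p(V_i|_{Y'})=0$. In case (S), the map $Y'\to BT$ compresses into $D$. In case (W), $Y'$ is the union of $k$ copies of $D$, and the resulting map $(\Sigma D)^{\vee k}\to\Sigma Y'$ has a right homotopy inverse. This suffices because stable spherical fibrations are classified by a loop space.

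  Since $\dim Y'\le 2n_i-2$, we are in the stable range, so the pullback of $X$ to $Y'$ is fiber homotopy trivial. We get a map $Y'\times S\to X$ over $BT$ which is a homotopy equivalence on fibers. As $\pi_{2k-1}(S)=0$, it extends to a map
  \[
    \phi\colon(Y\times*)\cup(Y'\times S)\to X
  \]
  over $BT$. Let $A$ be $(A_1)^k$ in case (W) and $\bigcup_{a+b=k}A_a\times A_b$ in case (S). Keeping the $BT$-coordinates and multiplying the $S$-coordinates defines a map $A\to Y\times S$. If some $S$-coordinate of a point is not the basepoint, then its image in $Y$ lies in $Y'$. So we can compose with $\phi$ to obtain a map $A\to X$.

  On each axis of $A$, this map satisfies the hypothesis of Lemma \ref{model}, with $l=1$ in case (W) and $l=k$ in case (S). The product of the resulting maps $h$ sends $(\Sigma\Omega X)^k$, respectively $\bigcup_{a+b=k}B_a\Omega X\times B_b\Omega X$, into $A$. Its composite with $A\to X$ is homotopic to the canonical map on each axis, and so gives the required extension.
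\end{proof}

It remains to make the condition on $J_p$ explicit. Let $\tau$ be the multiplicative characteristic class taking the value $(e^t-1)/t$ on a line bundle with Chern class $t$. Then
\begin{equation}
  \label{log}
  \log\tau(x)=\sum_{l\ge 1}\frac{b_l}{l}\ch_l(x),
\end{equation}
where the $b_l$ are the Bernoulli numbers, with $b_1=1/2$. Let $p$ be odd, and let $g$ be a primitive root mod $p^2$. If $p-1$ divides $l$, then by von Staudt's theorem,
\begin{equation}
  \label{Staudt}
  -v_p(b_l/l)=1+v_p(l)=v_p(g^l-1).
\end{equation}
Otherwise $b_l/l\in\Z_{(p)}$ and $g^l-1$ is prime to $p$. The next lemma is a known consequence of the work of Adams \cite{AdJ}, going back to \cite{AW,AT} for projective spaces. We include a proof of the form we need.

\begin{lemma}
  \label{Todd}
  Let $p$ be an odd prime, let $A$ be a connected finite complex with only even cells, and let $x\in\widetilde{K}(A)$. Then $J_p(x)=0$ if and only if $\tau(x)\in\ch(K(A)\otimes\Z_{(p)})$.
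\end{lemma}

\begin{proof}
  Call $x$ integral if it satisfies the latter condition. Integral elements form a subgroup. Suppose $J_p(x)=0$, and represent $x$ by a bundle of large rank $d$. Its Thom space admits a map to $S^{2d}$ of degree $a$ prime to $p$ on the bottom cell. The Bott class pulls back to $y$ times the $K$-theory Thom class for some $y\in K(A)$, and taking Chern characters gives $\ch(y)\tau(x)=a$. Then $y$ is invertible in $K(A)\otimes\Z_{(p)}$, so $x$ is integral.

  Conversely, let $x$ be integral with $\ch_j(x)=0$ for $j<l$. We show $J_p(x)=0$ by downward induction on $l$, noting that $x=0$ for large $l$. Since $A$ has only even cells, the leading terms of Chern characters are exactly the integral cohomology classes. So $\ch_l(x)$ is an integral class, and $(b_l/l)\ch_l(x)$, the degree $2l$ term of $\tau(x)-1$, is $p$-integral. By \eqref{Staudt} and the sentence following it, there are an integer $a$ prime to $p$ and $z\in\widetilde{K}(A)$ such that $\ch_j(z)=0$ for $j<l$ and $a\ch_l(x)=(g^l-1)\ch_l(z)$. By the Adams conjecture \cite{Q}, $J_p(\psi^gz-z)=0$, so $\psi^gz-z$ is integral. Hence $x'=ax-(\psi^gz-z)$ is integral, and $\ch_j(x')=0$ for $j\le l$. By induction, $aJ_p(x)=J_p(x')=0$.
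\end{proof}

\begin{proof}
  [Proof of Theorem \ref{higher}]
  A $C_k$-space is homotopy commutative, so the restriction on $P$ follows from Lemmas \ref{polytope} and \ref{necessary}. Let $p$ be odd and $n_i\ge k$ for all $i$. By Proposition \ref{criterion} and Lemma \ref{Todd}, we must decide when $\tau(V_i|_D)\in\ch(K(D)\otimes\Z_{(p)})$.

  In case (S), we have $\ch K(D)=\Z[x_1,\ldots,x_r]/(x_1,\ldots,x_r)^k$, which gives (2).

  In case (W), $D$ is a product of wedges of $2$-spheres, so $\ch K(D)=H^*(D)$. The ideal $\widetilde{H}^*(D;\Z_{(p)})$ is spanned by elements of square zero, so it is closed under $z\mapsto z^j/j!$. Hence $\exp$ and $\log$ are inverse bijections between $\widetilde{H}^*(D;\Z_{(p)})$ and $1+\widetilde{H}^*(D;\Z_{(p)})$. By \eqref{log} and \eqref{Staudt}, the condition is therefore that $\ch_l(V_i|_D)$ be divisible by $p^{1+v_p(l)}$ whenever $p-1$ divides $l$ and $0<l<k$. On the product of spheres $\alpha_{a_1},\ldots,\alpha_{a_l}$ in $l$ distinct factors of $D$, this class takes the value $\sum_jt_{ij}(\alpha_{a_1})\cdots t_{ij}(\alpha_{a_l})$. These products generate $H_{2l}(D)$, which gives (1).

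  Finally, suppose that $\Omega M$ or $\Omega M_{(2)}$ is a $C_3$-space in either sense. Then $\Omega M_{(2)}$ satisfies (W) for $k=3$. So $n_1=3$ by Theorem \ref{main}, and $J_2(V_1|_{R_1\times R_1})=0$ by Lemma \ref{necessary}. Restrict to $S^2\times S^2$ along $\alpha_1\times\alpha_1$. By \eqref{unit}, the underlying real bundle of $V_1$ becomes that of $4(H_1\otimes H_2)$, where $H_1,H_2$ are the Hopf bundles of the factors. With $z_a=H_a-1$, its reduced class is $4(z_1+z_2+z_1z_2)$. The classes $J_2(z_a)$ have order $2$. The class $J_2(z_1z_2)$ is pulled back from a generator of $J(S^4)_{(2)}\cong\Z/8$, and has order $8$ since the top cell of $S^2\times S^2$ splits off after suspension. So $J_2(V_1|_{S^2\times S^2})=4J_2(z_1z_2)\ne 0$, a contradiction.
\end{proof}

\end{document}
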